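# Flavor-Improved Renormalization Group Functions from the Two-Point Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** In theories with several fields, the $\overline{\rm MS}$ $\beta$-functions are fixed only up to a flavor rotation and can contain poles. The flavor-improved function $B=\beta-(\upsilon\,g)$ has neither defect, but it requires the additional RG function $\upsilon$. We derive an all-order identity for the two-point function that determines $\upsilon$ from lower loop orders. It shows that the improved anomalous dimension is finite along with $B$. It also shows that both follow from constant-coupling data, up to a redefinition of the flavor background field. For general scalar-Yukawa theories we recover the 3-loop $\upsilon$ from 2-loop integrals and compute all twenty 4-loop coefficients that involve the quartic coupling. We apply the result to the Standard Model in the gaugeless limit.

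## 1 Introduction

Beyond two loops, the renormalization group (RG) functions of a theory with flavor depend on how one takes the square root of the field-strength counterterms. This was noticed in the 3-loop Yukawa $\beta$-functions of the Standard Model (SM), where the Hermitian root produces poles in the dimensional regulator [1,2].

Herren and Thomsen [3] explained these poles using the local renormalization group (LRG) [4–6]. Their RG-finiteness theorem states that the poles always generate a flavor rotation. They also showed that the flavor-improved function $B=\beta-(\upsilon\,g)$ is finite and independent of the root. The analysis has since been extended to effective theories [7].

Two questions remain. The first is whether the improved anomalous dimension $\Gamma=\gamma+\upsilon$ is itself finite, which Ref. [3] ties to an unproved statement. The second is how to find $B$, since the theorem does not say which root gives it.

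So far $\upsilon$ has been obtained from a separate counterterm calculation at the same loop order, or indirectly from Weyl consistency conditions. It is known to three loops in gauge-Yukawa theories [3,6,8] and to seven loops in pure scalar theories [9,10]. For scalar-Yukawa theories the ordinary 4-loop RG functions are available [11]. For the 4-loop $\upsilon$, however, we know only of the constraints that follow from gradient flow [12].

We establish four results, the first three to all orders:

*i)* The anti-Hermitian part of $\Gamma$ obeys an exact identity, and $\Gamma$ is finite.

*ii)* Up to a redefinition of the flavor background field, $B$ and $\Gamma$ follow from the ordinary RG functions and the constant-coupling two-point function at one loop fewer. At fixed points this gives $\upsilon$ itself.

*iii)* The $\ell$-loop $\overline{\rm MS}$ function $\upsilon$ follows from self-energy graphs with at most $\ell-1$ loops and RG functions with at most $\ell-2$ loops.

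*iv)* The 4-loop terms of $\upsilon$ that involve the quartic coupling are those in Tables 2 and 3.

These statements are for theories without gauge fields. Under a further assumption, *i)* and *ii)* extend to gauge theories with one extra term.

Our tool is the special conformal Ward identity away from a fixed point, whose LRG form is given in Ref. [5]. In QCD, such identities give the off-diagonal anomalous dimensions of twist-two operators from one order lower, an idea developed by Müller and reviewed in Ref. [13]. Refs. [9,10] recently applied them to the marginal operators to prove gradient flow. What is new here is their use on the elementary fields to determine $\upsilon$.

Section 2 fixes the notation, and Section 3 proves *i)–iii)*. Section 4 treats scalar-Yukawa theories and the SM, and Section 5 concludes. The appendix evaluates the integrals.

## 2 The Local Renormalization Group

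### 2.1 Sources and RG functions

We follow the notation of Ref. [3], in $d=4-2\epsilon$ Euclidean dimensions. Until Section 3.5 the theory is

$$
\mathscr L=\tfrac12(\partial\phi_a)^2+\psi^\dagger\bar\sigma\!\cdot\!\partial\psi+\tfrac12\phi_a(\psi Y_a\psi+\text{H.c.})+\tfrac1{24}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d\,. \tag{2.1}
$$

The fields are collected in $\Phi$ and the couplings in $g_I$. The flavor algebra $\mathfrak g_F$ consists of the anti-Hermitian matrices that act separately on the real scalars and the Weyl fermions. It acts on the couplings as $(\omega\,g)_I=-g_J\omega^J{}_I$.

In the LRG the couplings depend on position, and the flavor currents couple to a background field $a_\mu\in\mathfrak g_F$. The bare quantities are

$$
\Phi_0=Z\Phi\,,\qquad g_{0,I}=\mu^{k_I\epsilon}(g_I+\delta g_I)\,,\qquad a_{0,\mu}=a_\mu+N^ID_\mu g_I\,. \tag{2.2}
$$

Here $k_I=1$ for Yukawa couplings, $k_I=2$ for quartic couplings, and the counterterms are pure poles. With $t=\ln\mu$,

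$$
\beta_I=\frac{dg_I}{dt},\quad \gamma=Z^{-1}\frac{dZ}{dt},\quad \upsilon=N^IB_I,\quad B_I=\beta_I-(\upsilon\,g)_I,\quad \Gamma=\gamma+\upsilon\,. \tag{2.3}
$$

Both $\beta_I$ and $B_I$ include the classical term $-\epsilon k_Ig_I$. A superscript $(n)$ denotes the coefficient of $\epsilon^{-n}$, and a subscript $\ell$ the loop order.

Changing the square root sends $Z\to UZ$ with $U$ unitary. This leaves $B$, $\Gamma$ and the renormalized Green's functions unchanged. For Hermitian $Z$, the finite part $\gamma^{(0)}$ is Hermitian [3].

We make the usual assumptions of the LRG:

- The counterterms (2.2), together with scalar mass counterterms containing two derivatives of the couplings, make the Green's functions finite.
- Dimensional regularization respects the flavor and conformal symmetries of the bare action. For chiral couplings this presupposes an anticommuting $\gamma_5$. No $\gamma_5$-odd trace contributes to our explicit results.

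### 2.2 Conformal transformations

Let $\xi$ be a conformal Killing vector, so that $\sigma=\partial\cdot\xi/d$ is linear in $x$. The bare action is invariant when $\Phi_0$ transforms with its canonical weight, $g_{0,I}$ with weight $k_I\epsilon$, and $a_0$ as a one-form.

At constant couplings and $a_\mu=0$, Eq. (2.2) turns this transformation into

$$
\delta\Phi=\delta_{\rm can}\Phi+\sigma\gamma\Phi\,,\qquad \delta g_I=-\sigma\beta_I\,,\qquad \delta a_\mu=\partial_\mu\sigma\,\upsilon\,.
$$

The mass counterterms are not generated, because $\partial^2\sigma=0$ and $\partial_\mu g_I=0$. A local flavor rotation with parameter $-\sigma\upsilon$ removes $\delta a_\mu$. The one-particle-irreducible (1PI) effective action is therefore invariant under

$$
\delta\Phi=\delta_{\rm can}\Phi+\sigma\Gamma\Phi\,,\qquad \delta g_I=-\sigma B_I\,. \tag{2.4}
$$

### 2.3 Moments of the two-point function

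Let $K(x,y)$ be the renormalized 1PI two-point kernel, and put $r=x-y$ and $m=(x+y)/2$. At constant couplings we define

$$
K^\mu=r^\mu K\,,\qquad K^{I\mu}=\int d^dz\,(z-m)^\mu\,\frac{\delta K(x,y)}{\delta g_I(z)}\,. \tag{2.5}
$$

The second quantity is the first derivative, at $q=0$, of a vertex function with an operator insertion of momentum $q$. It has no infrared divergence. Terms that are not analytic in $q$ scale as $|q|^\Delta$ times logarithms, where $\Delta$ is the dimension of an operator in the product of the two legs. The symmetry $\phi\to-\phi$, $\psi\to i\psi$ excludes $\Delta=1$.

Let $\mathcal P$ denote the Fourier transform at a fixed momentum $p$, followed by contraction with $p_\mu$ for scalars or a trace with $\gamma_\mu$ for fermions. We normalize it to give one on the free $K^\mu$, and set

$$
M=\mathcal PK^\mu\,,\qquad C^I=\mathcal PK^{I\mu}\,. \tag{2.6}
$$

Both are finite. Since $K(x,y)^\dagger=K(y,x)$, the matrix $M$ is Hermitian, while $C^I\delta g_I\in\mathfrak g_F$. If $K$ equals $\kappa(p^2)$ times the free kernel, then

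$$
M_\phi=\kappa+p^2\frac{\partial\kappa}{\partial p^2}\,,\qquad M_\psi=\kappa+\frac2d\,p^2\frac{\partial\kappa}{\partial p^2}\,. \tag{2.7}
$$

Thus $M=1+\dots$ is an ordinary constant-coupling quantity. The expansion of $C^I$ starts at one loop.

## 3 Fixing the Flavor Rotation

### 3.1 The two-point identity

The Callan–Symanzik equation cannot fix the anti-Hermitian part of $\Gamma$, since a flavor rotation of the couplings compensates any change in it. Special conformal transformations weight the two legs differently, and so they do fix it.

> **Two-point identity.** To all orders in the couplings and in $\epsilon$,
> $$\Gamma^\dagger M-M\Gamma=2B_IC^I\,. \tag{3.1}$$

To prove this, take $\xi(z)=(b\cdot z)z-\tfrac12z^2b$, so that $\sigma=b\cdot z$. Because $\xi$ is quadratic,

$$
\xi(x)-\xi(y)=(r\cdot\partial)\xi(m)\,,\qquad \sigma(x)+\sigma(y)=2\sigma(m)\,.
$$

The canonical transformation therefore acts on $K(r)$ as a rotation and a dilatation, with parameters evaluated at $m$. For fermions there is a further spin term proportional to $\{[\not b,\not r],K\}$. It vanishes because $K\propto\not r$.

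The rotation leaves $K$ invariant, and the dilatation gives $-\sigma(m)\partial_tK$ by dimensional analysis. Invariance under Eq. (2.4) then reads

$$
\sigma(x)\Gamma^\dagger K+K\Gamma\sigma(y)-B_I\!\int d^dz\,\sigma(z)\frac{\delta K}{\delta g_I(z)}-\sigma(m)\,\partial_tK=0\,. \tag{3.2}
$$

For constant $\sigma$ the same invariance gives the Callan–Symanzik equation,

$$
(\partial_t+B_I\partial^I)K=\Gamma^\dagger K+K\Gamma\,,\qquad \partial^I=\partial/\partial g_I\,. \tag{3.3}
$$

Multiplying this by $\sigma(m)$ and removing it from Eq. (3.2) leaves $\Gamma^\dagger K^\mu-K^\mu\Gamma=2B_IK^{I\mu}$. Applying $\mathcal P$ gives Eq. (3.1).

### 3.2 Finiteness of the improved functions

> **Finiteness.** Both $B_I$ and $\Gamma$ are finite to all orders.

Suppose both are finite below $\ell$ loops. Since $C^I$ starts at one loop, the $\ell$-loop part of Eq. (3.1) expresses $\Gamma_\ell^\dagger-\Gamma_\ell$ through finite quantities. Eq. (3.3) does the same for $\Gamma_\ell^\dagger+\Gamma_\ell$, so $\Gamma_\ell$ is finite.

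At $\ell$ loops, the Callan–Symanzik equations for the Yukawa and quartic vertex functions contain $(B_\ell)_I-g_J(\Gamma_\ell)^J{}_I$, and all their other terms are finite. Hence $B_\ell$ is finite, which completes the induction.

For $n\geq1$ it follows that $\gamma^{(n)}=-\upsilon^{(n)}\in\mathfrak g_F$ and $\beta_I^{(n)}=-(\gamma^{(n)}g)_I$. This is the RG-finiteness theorem of Ref. [3], with the poles now identified as those of $-\upsilon$. The counterterms are pure poles, so $\Gamma$ and $B_I+\epsilon k_Ig_I$ are also independent of $\epsilon$.

### 3.3 Flavor improvement at constant couplings

Write $\Gamma=\gamma_H+\Gamma_A$ for the Hermitian and anti-Hermitian parts. The first is simply the Hermitian part of the ordinary $\gamma$. Because $M=1+\dots$, the equation

$$
\{\alpha,M\}=[\gamma_H,M] \tag{3.4}
$$

has a unique power-series solution $\alpha\in\mathfrak g_F$. At $\ell$ loops it requires $M$ only through $\ell-1$ loops.

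> **Constant-coupling improvement.** For any choice of square root, define
> $$\widetilde\Gamma=\gamma_H+\alpha\,,\qquad \widetilde B_I=\beta_I-\big((\widetilde\Gamma-\gamma)\,g\big)_I\,.$$
> These functions are finite and independent of that choice. There is a finite $n^I\in\mathfrak g_F$ such that
> $$\widetilde\Gamma=\Gamma+n^IB_I\,,\qquad \widetilde B_I=\big[\delta_I{}^J-(n^Jg)_I\big]B_J\,. \tag{3.5}$$
> They are the flavor-improved RG functions for the background field $\tilde a_\mu=a_\mu-n^ID_\mu g_I$.

For the proof, write Eq. (3.1) as $\{\Gamma_A,M\}=[\gamma_H,M]-2B_IC^I$ and subtract it from Eq. (3.4). Defining $n^I$ by $\{n^I,M\}=2C^I$ gives $\alpha-\Gamma_A=n^IB_I$, and hence Eq. (3.5).

Finiteness and independence of the root follow from the same properties of $B$, $\Gamma$, $M$ and $C^I$. Finally, $\delta(D_\mu g_I)=-\partial_\mu\sigma\,B_I$ at constant couplings, so $\delta\tilde a_\mu=\partial_\mu\sigma\,(\upsilon+n^IB_I)$. This proves the last statement.

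The matrix in Eq. (3.5) is invertible in perturbation theory. Therefore $\widetilde B$ and $B$ have the same zeros, which are the conformal fixed points [6]. At any such point, and for Hermitian $Z$,

$$
\{\upsilon^{(0)},M\}=[\gamma^{(0)},M]\,. \tag{3.6}
$$

So $\upsilon^{(0)}$ vanishes at a fixed point exactly when $\gamma^{(0)}$ commutes with $M$.

As an example, consider pure scalar theory, where $\upsilon$ starts at five loops. Through order $\lambda^3$, both $\gamma$ and $M$ are built from

$$
\Lambda_{ij}=\lambda_{iabc}\lambda_{jabc}\,,\qquad A_{ij}=\lambda_{ikab}\lambda_{abcd}\lambda_{cdkj}\,.
$$

Contracting $B=0$ with $\lambda$ gives $3A=2\epsilon\Lambda+O(\lambda^4)$, so $[\Lambda,A]=O(\epsilon^6)$. Hence $\upsilon^{(0)}$ vanishes at order $\epsilon^5$ at every perturbative scalar fixed point.

Eq. (3.4) takes a simple form in momentum subtraction. It says that $M^{1/2}\widetilde\Gamma M^{-1/2}$ is Hermitian. The anomalous dimension of the normalized field $M^{1/2}\Phi$ differs from this matrix only by $-\widetilde B_I(\partial^IM^{1/2})M^{-1/2}$. Removing its anti-Hermitian part is thus another finite shift of $n^I$.

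In this scheme, the ordinary $\beta$-function defined by a Hermitian anomalous dimension is already flavor improved. Conformal theories appear as its zeros and never as limit cycles.

### 3.4 Minimal subtraction

To obtain $\upsilon$ in $\overline{\rm MS}$ away from fixed points, we expand in 1PI self-energy graphs. With $\mathcal G$ denoting both a graph and its coupling tensor,

$$
M=1+\sum_{\mathcal G}M(\mathcal G)\,\mathcal G\,,\qquad C^I\delta g_I=\sum_{\mathcal G}\sum_{v\in\mathcal G}c_v(\mathcal G)\,\mathcal G[g_v\to\delta g]\,.
$$

The moment $c_v$ is the renormalized graph with a factor $(x_v-m)^\mu$ at the vertex $v$. For the two vertices that carry the external legs this factor is $\pm r^\mu/2$, so

$$
c_x=-c_y=\tfrac12M(\mathcal G)\,. \tag{3.7}
$$

Now write $B_I=-\epsilon k_Ig_I+V_I+g_J\Gamma^J{}_I$, where $V_I$ is the 1PI vertex part and the last term puts $\Gamma$ on each leg. By Eq. (3.7), the terms of $2B_IC^I$ with $\Gamma$ on an external leg add up to $\Gamma^\dagger(M-1)-(M-1)\Gamma$. They cancel against the left side of Eq. (3.1), and we may then set $\epsilon=0$.

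> **Loop reduction.** For Hermitian $Z$,
> $$\upsilon^{(0)}=\Gamma_A=-\sum_{\mathcal G}\sum_{v\in\mathcal G}c_v(\mathcal G)\,\mathcal G[g_v\to B]'\,, \tag{3.8}$$
> where the prime omits $\Gamma$ on the external legs.

In practice, a vertex part inserted at $v$ has weight $c_v$. A Hermitian anomalous dimension inserted on a line $(v,w)$ has weight $c_v+c_w$.

The left side of Eq. (3.8) does not depend on $p^2$, so we may choose $p^2$ to make the 1-loop moment vanish. With $u=2-\ln(p^2/\bar\mu^2)$, this happens at $u=\tfrac12$ for fermions and at $u=1$ for scalars. The $\ell$-loop $\upsilon$ then involves graphs with at most $\ell-1$ loops and RG functions with at most $\ell-2$ loops.

We will also use Eq. (3.1) for the bare theory, where $\Gamma=0$ and $B_I=-\epsilon k_Ig_I$. Giving each vertex its own coupling, we find for every graph

$$
\sum_vk_v\,c_v^{\rm bare}(\mathcal G)=0\,. \tag{3.9}
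$$

### 3.5 Gauge theories

Gauge fixing breaks special conformal invariance. We restore it by writing the Landau gauge condition as $(\partial_\mu+w_\mu)A^\mu=0$, with a background vector $w_\mu$. Here we assume in addition that Eq. (2.2), together with local rescalings of the gauge and ghost fields, renormalizes this theory, and that its moments exist.

The renormalized gauge field transforms as $\delta A=(\mathcal L_\xi+\sigma\gamma_A)A$. Using $\partial^2\xi_\mu=(2-d)\partial_\mu\sigma$, we obtain

$$
\delta(\partial\cdot A)=(\xi\cdot\partial+2\sigma+\sigma\gamma_A)\,\partial\cdot A-(d-2-\gamma_A)\,\partial\sigma\cdot A\,.
$$

The first term is absorbed by the Lagrange multiplier and the antighost. The second is canceled by $\delta w_\mu=(d-2-\gamma_A)\partial_\mu\sigma$. The argument of Section 3.1 then gives

$$
\Gamma^\dagger M-M\Gamma=2B_IC^I+2E\,,\qquad E=-(d-2-\gamma_A)\,\mathcal P\frac{\partial K}{\partial w_\mu}\,. \tag{3.10}
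$$

The new term is a zero-momentum insertion at constant couplings. The finiteness argument is unchanged, with $\gamma_A$ included in the induction. The constant-coupling improvement holds with $[\gamma_H,M]-2E$ on the right of Eq. (3.4), although $E$ is needed at the full loop order.

## 4 Scalar-Yukawa Theories

### 4.1 Input

As in Ref. [8], we set $y_a={\rm diag}(Y_a,Y_a^*)$ and conjugate every second factor in a product. We abbreviate

$$
y_{ab\cdots}=y_ay_b\cdots\,,\qquad T_{ab\cdots}={\rm Tr}\,y_{ab\cdots}\,,
$$

and suppress a factor $(4\pi)^{-2}$ per loop. With $\mathcal S$ the average over permutations of $i,j,k,l$, the required 1- and 2-loop RG functions are [14]

$$
\begin{aligned}
\gamma_\psi&\supset\tfrac12y_{aa}\,,\qquad \gamma_\phi\supset\tfrac12T_{ij}+\tfrac1{12}\Lambda_{ij}\,,\qquad V_a\supset2y_{bab}-2\lambda_{abcd}\,y_{bcd}\,,\\
V_{ijkl}&=\mathcal S\big[3\lambda_{ijab}\lambda_{abkl}-12T_{ijkl}-6\lambda_{ijab}\lambda_{kacd}\lambda_{lbcd}-3\lambda_{ijac}T_{ab}\lambda_{bckl}\\
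&\qquad+12\lambda_{ijab}T_{akbl}+24T_{eeijkl}+48T_{eiejkl}+24T_{eijekl}\big]\,.
\end{aligned} \tag{4.1}
$$

The first line omits 2-loop terms without $\lambda$.

Table 1 lists all self-energy graphs through two loops, and all 3-loop graphs that contain $\lambda$. The transpose of S7 is a separate graph. We write $c=c_x$.

The inner moment $c'$ belongs to the second Yukawa vertex in F4 and F6, and to the left vertex of the inserted self-energy in F3 and F5. In S7, the moments $c_k=c_m$ and $c_l$ belong to the Yukawa vertices with those indices. Mirror-image vertices have opposite moments.

**Table 1.** Renormalized graphs. Numerical values are at $u=\frac12$ for F graphs and $u=1$ for S graphs.

| Graph | Tensor | $\kappa(u)$ | $c$ | Inner moments |
|---|---|---|---|---|
| F1 | $y_{aa}$ | $u/2$ | $0$ | |
| F2 | $y_{abba}$ | $-(7+4u+4u^2)/32$ | $-\frac3{32}$ | |
| F3 | $y_{ab}T_{ab}$ | $-(17+12u+4u^2)/32$ | $-\frac14$ | $c'=\frac{15-8u+4u^2}{64}=\frac3{16}$ |
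| F4 | $y_{abab}$ | $-u^2/2$ | $\frac1{16}$ | $c'=\frac{1+4u}{16}=\frac3{16}$ |
| F5 | $y_{ab}\Lambda_{ab}$ | $-(35+22u+4u^2)/192$ | $-\frac{17}{192}$ | $c'=\frac{20+3u+6u^2}{576}=\frac{23}{576}$ |
| F6 | $y_{abcd}\lambda_{abcd}$ | $(2+6u+3u^2)/6$ | $\frac5{48}$ | $c'=-\frac{7+6u}{12}=-\frac56$ |
| S1 | $T_{ij}$ | $u/2$ | $0$ | |
| S2 | $\Lambda_{ij}$ | $(5+4u)/48$ | $\frac5{96}$ | |
| S3 | $T_{iaja}$ | $-(5+4u+4u^2)/8$ | $-\frac1{16}$ | |
| S4 | $T_{ijaa}$ | $-(17+12u+4u^2)/16$ | $-\frac{13}{32}$ | |
| S5 | $A_{ij}$ | $-(47+36u+12u^2)/96$ | $-\frac{35}{192}$ | |
| S6 | $\lambda_{ikla}T_{ab}\lambda_{bklj}$ | $-(103+60u+12u^2)/192$ | $-\frac{91}{384}$ | |
| S7 | $T_{iklm}\lambda_{jklm}$ | $(55+60u+24u^2)/48$ | $\frac{31}{96}$ | $c_k=-\frac{37+36u}{96}+\frac{\zeta_3}4$, $\ c_l=\frac{9+4u}{32}-\frac{\zeta_3}2$ |

The inner moments not listed do not contribute below. Those of S3 and S5, and that of the quartic vertex of F6, vanish by symmetry. Those of F2, S4 and S6 multiply mirror-symmetric tensors and cancel in pairs.

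### 4.2 Three loops

At three loops, Eq. (3.8) inserts the 1-loop RG functions into the 2-loop graphs. Five asymmetric tensors arise, with weights

$$
\begin{aligned}
y_{abcbac}:&\quad 2c'[\mathrm{F4}]=\tfrac38\,,\\
y_{aeebab}:&\quad \tfrac12(c+c')[\mathrm{F4}]-2c[\mathrm{F2}]=\tfrac5{16}\,,\\
y_{abcb}T_{ac}:&\quad \tfrac12(c-c')[\mathrm{F4}]-2c[\mathrm{F3}]=\tfrac7{16}\,,\\
T_{iklm}\lambda_{jklm}:&\quad -12c[\mathrm{S2}]=-\tfrac58\,,\\
T_{iaeeja}:&\quad -c[\mathrm{S3}]+2c[\mathrm{S4}]=-\tfrac34\,.
\end{aligned}
$$

Hence

$$
\begin{aligned}
\upsilon^{(0)}_{\psi,3}&=-\tfrac38y_{abcbac}-\tfrac5{16}y_{aeebab}-\tfrac7{16}y_{abcb}T_{ac}-\text{H.c.}\,,\\
\upsilon^{(0)}_{\phi,3}&=\tfrac58T_{iklm}\lambda_{jklm}+\tfrac34T_{iaeeja}-(i\leftrightarrow j)\,.
\end{aligned} \tag{4.2}
$$

The values $-\frac38$ and $-\frac5{16}$ are those found by the 3-loop calculation of Ref. [3]. All five coefficients satisfy the four relations in Eq. (3.30) of Ref. [12], up to the orientation of the tensors.

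The consistency conditions are known to leave one fermion coefficient free [8,12]. That direction is precisely a change of $c'[\mathrm{F4}]$, and so a redefinition of $a_\mu$ as in Section 3.3.

### 4.3 Four loops

The 1-loop Yukawa $\beta$-function does not contain $\lambda$. A $\lambda$-dependent 4-loop term can therefore arise in only two ways: from a 1-loop insertion in F5, F6 or S5–S7, or from a 2-loop insertion in a 2-loop graph.

We insert Eq. (4.1) at each vertex and on each line, and drop the mirror-symmetric tensors. This gives the complete $\lambda$-dependent part,

$$
\upsilon^{(0)}_{\psi,4}\supset\sum_{n=1}^9\mathfrak f_n\,(F_n-F_n^\dagger)\,,\qquad \upsilon^{(0)}_{\phi,4}\supset\sum_{n=1}^{11}\mathfrak s_n\,(S_n-S_n^{\rm T})\,. \tag{4.3}
$$

In the tables below, each coefficient is minus the weight beside it.

**Table 2.** Four-loop fermion coefficients.

| $n$ | $F_n$ | Weight | $\mathfrak f_n$ |
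|---|---|---|---|
| 1 | $y_{aeebcd}\lambda_{abcd}$ | $\frac12(c+c')[\mathrm{F6}]+2c[\mathrm{F2}]$ | $\frac{53}{96}$ |
| 2 | $y_{ebcd}T_{ea}\lambda_{abcd}$ | $\frac12c[\mathrm{F6}]+2c[\mathrm{F3}]$ | $\frac{43}{96}$ |
| 3 | $y_{aecd}T_{eb}\lambda_{abcd}$ | $\frac12c'[\mathrm{F6}]$ | $\frac5{12}$ |
| 4 | $y_{eaebcd}\lambda_{abcd}$ | $2c[\mathrm{F6}]+2c[\mathrm{F4}]$ | $-\frac13$ |
| 5 | $y_{aebecd}\lambda_{abcd}$ | $2c'[\mathrm{F6}]$ | $\frac53$ |
| 6 | $y_{eabced}\lambda_{abcd}$ | $-2c'[\mathrm{F4}]$ | $\frac38$ |
| 7 | $y_{eaeb}\Lambda_{ab}$ | $2c[\mathrm{F5}]+\frac1{12}(c'-c)[\mathrm{F4}]$ | $\frac16$ |
| 8 | $y_{ab}T_{ac}\Lambda_{cb}$ | $\frac12(c+c')[\mathrm{F5}]-\frac1{12}(c+c')[\mathrm{F3}]$ | $\frac{11}{576}$ |
| 9 | $y_{ab}T_{aklm}\lambda_{bklm}$ | $-12c'[\mathrm{F5}]+2c'[\mathrm{F3}]$ | $\frac5{48}$ |

**Table 3.** Four-loop scalar coefficients.

| $n$ | $(S_n)_{ij}$ | Weight | $\mathfrak s_n$ |
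|---|---|---|---|
| 1 | $T_{ikab}\lambda_{abcd}\lambda_{cdkj}$ | $-2c[\mathrm{S7}]-8c[\mathrm{S5}]$ | $-\frac{13}{16}$ |
| 2 | $T_{iakb}\lambda_{abcd}\lambda_{cdkj}$ | $-c[\mathrm{S7}]-4c[\mathrm{S5}]+6c[\mathrm{S2}]$ | $-\frac{23}{32}$ |
| 3 | $\lambda_{ikeb}T_{ea}\lambda_{abcd}\lambda_{cdkj}$ | $c[\mathrm{S5}]-2c[\mathrm{S6}]-3c[\mathrm{S2}]$ | $-\frac{13}{96}$ |
| 4 | $T_{ielm}T_{ek}\lambda_{jklm}$ | $(c_k-c)[\mathrm{S7}]-8c[\mathrm{S6}]$ | $-\frac{13}{16}-\frac{\zeta_3}4$ |
| 5 | $T_{ikem}T_{el}\lambda_{jklm}$ | $\frac12(c_l-c)[\mathrm{S7}]-4c[\mathrm{S6}]$ | $-\frac{95}{96}+\frac{\zeta_3}4$ |
| 6 | $T_{ieeklm}\lambda_{jklm}$ | $(c+c_k)[\mathrm{S7}]+12c[\mathrm{S2}]+2c[\mathrm{S4}]$ | $\frac58-\frac{\zeta_3}4$ |
| 7 | $T_{ikeelm}\lambda_{jklm}$ | $(c_k+c_l)[\mathrm{S7}]+12c[\mathrm{S2}]$ | $-\frac{13}{48}+\frac{\zeta_3}4$ |
| 8 | $T_{eieklm}\lambda_{jklm}$ | $2c[\mathrm{S7}]+12c[\mathrm{S2}]+2c[\mathrm{S3}]$ | $-\frac{55}{48}$ |
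| 9 | $T_{iekelm}\lambda_{jklm}$ | $4c_k[\mathrm{S7}]+24c[\mathrm{S2}]$ | $\frac{43}{24}-\zeta_3$ |
| 10 | $T_{ikelem}\lambda_{jklm}$ | $2c_l[\mathrm{S7}]+12c[\mathrm{S2}]$ | $-\frac{23}{16}+\zeta_3$ |
| 11 | $T_{ikelme}\lambda_{jklm}$ | $24c[\mathrm{S2}]$ | $-\frac54$ |

Independence of $u$ checks the multiplicities and the logarithms. For general $u$, the 3-loop $B$ also enters, through F1 and S1. The $u^2$ terms cancel in every row. The terms linear in $u$ give twenty equations for eleven 3-loop Yukawa vertex coefficients, and these equations are consistent.

For example, the row for $F_3$ and the rows for $F_2$ and $S_4$ require the coefficient of $y_{aec}T_{eb}\lambda_{abcd}$ in $V_d$ to be $\frac32$. The row for $S_5$ gives the same value independently.

### 4.4 The gaugeless SM

Take the Higgs potential to be $\lambda(H^\dagger H)^2$. For the four real scalars,

$$
\lambda_{abcd}=2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,.
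$$

The quark Yukawa matrices are $\sigma_a\,{\rm diag}(y_u,y_d)/\sqrt2$, with $\sigma_a=(1,i\vec\tau)$. The scalar two-index tensors in Table 2 are then multiples of $\delta_{ab}$, so only $F_1$, $F_4$, $F_5$ and $F_6$ contribute.

Let $H_f=y_fy_f^\dagger$, and define

$$
X_q=[H_u,H_d^2]+[H_d,H_u^2]\,,\qquad X_u=y_u^\dagger[H_d,H_u]y_u\,.
$$

We contract the scalar indices with $\sigma_aO\sigma_a^\dagger=2\,{\rm tr}\,O$ and $\sigma_aO\sigma_a=-2({\rm tr}\,O-O)$. Each chain minus its conjugate is then the following multiple of $X_q$ or $X_u$:

| | $y_{abbacc}$ | $y_{abbcac}$ | $y_{ababcc}$ | $y_{abcbac}$ |
|---|---|---|---|---|
| $X_q$ | $-2$ | $2$ | $-1$ | $1$ |
| $X_u$ | $4$ | $2$ | $-4$ | $-2$ |

It follows that $(F_1,F_4,F_5,F_6)$ contribute $2\lambda(0,-3,0,3)X_q$ and $2\lambda(6,-6,-6,0)X_u$. Together with Eq. (4.2),

$$
\begin{aligned}
\upsilon_q^{(0)}&=\Big[-\frac1{(4\pi)^6}+\frac{17}4\frac{\lambda}{(4\pi)^8}\Big]X_q+\dots\,,\\
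\upsilon_u^{(0)}&=\Big[\frac18\frac1{(4\pi)^6}-\frac{75}8\frac{\lambda}{(4\pi)^8}\Big]X_u+\dots\,.
\end{aligned} \tag{4.4}
$$

The result for $\upsilon_d$ follows from $u\leftrightarrow d$. The dots stand for 4-loop terms without $\lambda$ and for higher orders. The 3-loop terms agree with Ref. [3], and the 4-loop terms are new.

## 5 Conclusion

The flavor rotation left open by RG-finiteness is fixed by special conformal transformations of the two-point function. This proves that $\Gamma$ is finite and reduces $\upsilon$ to graphs of lower loop order.

When the aim is an unambiguous flow with the correct fixed points, Eq. (3.4) suffices and no local couplings are needed. When the $\overline{\rm MS}$ function itself is wanted, Eq. (3.8) supplies it.

Three tasks remain:

*i)* The 4-loop terms without $\lambda$ need the moments of the pure Yukawa 3-loop graphs, which we have not computed.

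*ii)* The extension to gauge theories rests on the additional assumption of Section 3.5, and we have not evaluated $E$.

*iii)* We have not compared Tables 2 and 3 with the 4-loop gradient-flow constraints of Ref. [12], which would be an independent test.

## Appendices

### A Self-energy graphs

Set $p^2=1$, and normalize $G(a,b)=\int_kk^{-2a}(k-p)^{-2b}$ so that $G(1,1)=1/\epsilon$. Each loop carries a factor $X=e^{\epsilon u}$. We use

$$
G(1+m\epsilon,1+n\epsilon)=\frac{(1-2\epsilon)R_{mn}}{(1+m+n)\epsilon\,[1-(2+m+n)\epsilon]}\,,
$$

$$
\frac{G(a+1,b)}{G(a,b)}=\frac{(d-a-b-1)(a+b-d/2)}{a\,(d/2-a-1)}\,.
$$

Through $\epsilon^3$ we have $R_{10}=1-6\zeta_3\epsilon^3$, $R_{20}=1-16\zeta_3\epsilon^3$ and $R_{11}=R_{10}R_{20}$. A numerator $k^\mu$ multiplies $G(a,b)$ by $p^\mu(d/2-a)/(d-a-b)$. Abbreviate

$$
h_n=G(1,1+(n-1)\epsilon)\,,\qquad h_{11}=G(1+\epsilon,1+\epsilon)\,,\qquad \Sigma=-\tfrac16h_1G(\epsilon,1)\,.
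$$

With their subdivergences subtracted, the contributions to $\kappa$ are

$$
\begin{aligned}
\mathrm{F1},\mathrm{S1}&:\ \frac X{2\epsilon}\,,\qquad\qquad \mathrm{S2}:\ \Sigma X^2\,,\\
\mathrm{F2}&:\ -\frac{(1-2\epsilon)h_1h_2}{2(2-3\epsilon)}X^2+\frac X{4\epsilon^2}\,,\\
\mathrm{F3}=\tfrac12\mathrm{S4}&:\ -\frac{(1-\epsilon)h_1h_2}{2(2-3\epsilon)}X^2+\frac X{4\epsilon^2}\,,\\
\mathrm{F4}&:\ -\frac{X^2}{2\epsilon^2}+\frac X{\epsilon^2}\,,\qquad \mathrm{S3}:\ \mathrm{F4}-6\Sigma X^2\,,\\
\mathrm{F5}&:\ -\frac{(1-\epsilon)\Sigma h_3}{2-4\epsilon}X^3+\frac X{48\epsilon^2}\,,\\
\mathrm{F6}&:\ \frac{(1-5\epsilon)X^3}{6\epsilon^2(1-3\epsilon)(1-4\epsilon)}-\frac X{2\epsilon^2}\,,\\
\mathrm{S5}&:\ \tfrac14h_1^2G(2\epsilon,1)X^3+\frac{3\Sigma}\epsilon X^2\,,\\
\mathrm{S6}&:\ \tfrac14h_1^2G(\epsilon,1+\epsilon)X^3+\frac{3\Sigma}{2\epsilon}X^2\,,\\
\mathrm{S7}&:\ \frac{(3-11\epsilon)X^3}{12\epsilon^2(1-3\epsilon)(1-4\epsilon)}-\frac{6\Sigma}\epsilon X^2-\frac X{4\epsilon^2}\,,
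\end{aligned} \tag{A.1}
$$

up to $O(\epsilon)$. Their finite parts are the entries of Table 1.

Most of these are iterated 1-loop integrals. The exceptions are F4, F6 and S7, which are derived in Appendix B, and S3. The normalized trace of S3 is $\frac12(D_1D_3+D_2D_4-D_5)$, where $D_1,\dots,D_4$ are the denominators around the fermion loop and $D_5$ is the scalar denominator.

All nonlocal poles cancel in Eq. (A.1). The simple poles of F5, F6, S5, S6 and S7 give the 3-loop anomalous-dimension coefficients $-\frac{11}{96}$, $1$, $-\frac1{16}$, $-\frac5{32}$ and $\frac58$, in agreement with the known values [15].

### B Inner moments

For a line $(v,w)$, the difference $c_v-c_w$ is obtained by differentiating its propagator with respect to the momentum flowing from $v$ to $w$. An $\ell$-loop graph has $M^{\rm bare}=(1-\ell\epsilon)\kappa^{\rm bare}$ for scalars and $M^{\rm bare}=(1-2\ell\epsilon/d)\kappa^{\rm bare}$ for fermions. Spinor traces are normalized to ${\rm tr}\,1=1$.

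#### B.1 Graphs F3, F4 and F5

In F3 and F5 the dressed scalar line behaves as $(q^2)^{-1-a}$, with $a=\epsilon$ and $a=2\epsilon$ respectively. Differentiating only its first propagator gives $c-c'=M/(1+a)$. Hence

$$
(c+c')^{\rm bare}=\frac a{1+a}M^{\rm bare}\,.
$$

The counterterm graph has $a=0$ and does not contribute. The finite parts are $\frac1{16}-\frac u4$ for F3 and $-\frac1{36}-\frac u{24}$ for F5.

In F4 the fermion momenta are $k$, $q=k+l-p$ and $l$. With $D_1,\dots,D_5=k^2,(p-k)^2,l^2,(p-l)^2,q^2$,

$$
\begin{aligned}
2\,{\rm tr}[\not p\not k\not q\not l]&=D_1D_3-D_2D_4+D_5\,,\\
2\,{\rm tr}[(\not p-\not k)\not k\not q\not l]&=D_1D_2-D_2D_4-D_1D_5+D_5\,.
\end{aligned}
$$

The first numerator gives $\kappa$, and the second arises from differentiating $1/D_2$. In each case only the term $D_5$ survives integration. Therefore

$$
(c+c')^{\rm bare}=-\frac{1-2\epsilon}d\,h_1^2X^2\,,\qquad c'^{\,\rm bare}=\frac{X^2}{4\epsilon(2-\epsilon)}\,.
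$$

The two vertex counterterms contribute to $c'$ with opposite signs and cancel.

#### B.2 Graph F6

Write $s_{ij}=(k_i-k_j)^2$ and $J_{ab}=\int_{k_2}\not k_2/(k_2^2s_{12}^as_{23}^b)$. The triangle rule [16] gives

$$
\frac{\not k_1J_{11}\not k_3}{k_1^2k_3^2}=-\frac{h_1}{s_{13}^{1+\epsilon}}\Big(\frac{\not k_1}{k_1^2}+\frac{\not k_3}{k_3^2}\Big)-\frac1{1-2\epsilon}\not k_1\Big(\frac{J_{21}}{k_3^2}+\frac{J_{12}}{k_1^2}\Big)\not k_3\,. \tag{B.1}
$$

We also need

$$
\int_{k_1}\frac{\not k_1}{s_{01}s_{12}^2}=-\frac{h_1}{s_{02}^{1+\epsilon}}\big[(1-\epsilon)\not k_2-\epsilon\not k_0\big]\,. \tag{B.2}
$$

The integrand of F6 is $\not k_1\not k_2\not k_3/(k_1^2k_2^2k_3^2s_{01}s_{12}s_{23}s_{30})$ with $k_0=p$. Eqs. (B.1) and (B.2) reduce it to

$$
-\frac{1-\epsilon}{1-2\epsilon}h_1h_2h_3+\frac{(1-\epsilon)^2}{(1-2\epsilon)^2}h_1h_2h_3-\frac{\epsilon h_1}{1-2\epsilon}\big[h_2h_3+h_1h_3-h_1h_2\big]\,,
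$$

which is the bare term in Eq. (A.1).

For $c'$ we differentiate $1/s_{12}$. This replaces the numerator by

$$
-\frac2d\Big[k_2\cdot k_3+\frac{k_2^2\,(k_1-k_2)\cdot k_3}{s_{12}}\Big]\,.
$$

Canceling denominators and performing one integration in each term gives

$$
c'^{\,\rm bare}=-\frac{X^3}d\big[(h_1-1)I_c+h_1I_o-h_1^2h_2\big]\,.
$$

Here $I_c$ and $I_o$ are the 2-loop kite integrals with index $\epsilon$ on the central line and on an outer line. The first is a known master integral [17], and the second follows from the triangle rule:

$$
I_c=\frac{1+\epsilon+\epsilon^2+(14\zeta_3-7)\epsilon^3}{3\epsilon^2}+O(\epsilon^2)\,,\qquad I_o=h_1\Big[2h_3-h_2-\frac{\epsilon h_{11}}{1-3\epsilon}\Big]\,.
$$

Thus $c'^{\,\rm bare}=-X^3\big(\frac1{6\epsilon}+\frac7{12}\big)$. The two vertex counterterms cancel as in F4.

#### B.3 Graph S7

The bare graph is minus the integral of

$$
\frac{{\rm tr}[\not k_0\not k_1\not k_2\not k_3]}{k_0^2k_1^2k_2^2k_3^2\,s_{01}s_{12}s_{23}}\,,\qquad k_0-k_3=p\,.
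$$

Applying Eq. (B.1) to $k_0,k_1,k_2$ gives the four terms

$$
\frac{h_1^2h_2}2+\frac{h_1^2G(\epsilon,1+\epsilon)}2+\frac{\epsilon h_1h_2h_3}{2(1-2\epsilon)}+\frac{h_1^2[\epsilon G(\epsilon,1+\epsilon)-(1-\epsilon)h_2]}{2(1-2\epsilon)}\,.
$$

In the third we wrote $\not k_0=\not k_1+(\not k_0-\not k_1)$, and the second piece vanishes by the symmetry $k_1\leftrightarrow k_3$. The fourth uses Eq. (B.2). The sum gives the bare term in Eq. (A.1).

For $c_k-c_y$ we replace $1/s_{01}$ by $-p\cdot q/q^4$, where $q=k_0-k_1$. We then apply Eq. (B.1) to $k_1,k_2,k_3$, which yields four integrals $e_1,\dots,e_4$. The two terms containing $s_{13}$ give

$$
e_1=-\epsilon h_1^2h_2\,,\qquad e_2=-\tfrac14h_1^2h_{11}\,.
$$

For the $J_{21}$ term, put $P=k_0-k_2$ and use

$$
\int_{k_1}\frac{-p\cdot q\,\not k_1}{q^4s_{12}^2}=\frac{h_1}{(P^2)^{1+\epsilon}}\Big\{(1+\epsilon)\frac{p\cdot P}{P^2}\big[(1-\epsilon)\not k_2-\epsilon\not k_0\big]+\frac\epsilon2\not p\Big\}\,,
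$$

together with ${\rm tr}[\not k_0\not p\not k_2\not k_3]=k_2\cdot k_3+k_3^2\,k_2\cdot p$. The remaining integrals are iterated 1-loop integrals, and

$$
e_3=-\frac{\epsilon h_1}{1-2\epsilon}\Big\{\frac{\epsilon h_1h_{11}}4-(1-\epsilon)h_1h_2+\frac14\Big[h_1h_2+h_1h_3-h_2h_3-\frac{1-3\epsilon}{2-4\epsilon}h_1h_3\Big]\Big\}\,.
$$

In the $J_{12}$ term, write $\not k_3=\not k_2-(\not k_2-\not k_3)$. The first piece is again an iterated 1-loop integral. The second involves, at fixed $P$, the 2-loop tensor

$$
W^{\mu\nu}=-\int\frac{q^\mu\,{\rm tr}[\not k_0\not k_1\not k_2\gamma^\nu]}{q^4k_0^2k_1^2k_2^2s_{12}}\,.
$$

It is fixed by its two contractions, which at $P^2=1$ are

$$
W^\mu{}_\mu=-\tfrac12(1-\epsilon)h_1^2\,,\qquad P_\mu P_\nu W^{\mu\nu}=-\frac{(1-\epsilon)(1-2\epsilon)}{2(2-3\epsilon)}h_1h_2\,.
$$

The last integration then gives

$$
e_4=\frac{(1-3\epsilon)h_1h_3}{1-2\epsilon}\Big[\frac{3-\epsilon}4h_2-\frac{(1-\epsilon)h_1}{8(1-2\epsilon)}\Big]\,.
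$$

Altogether,

$$
(c_k-c_y)^{\rm bare}=-X^3\sum_ie_i=X^3\Big(\frac1{6\epsilon^2}+\frac{\zeta_3}4\Big)\,.
$$

Only the counterterm of the fermion box contributes to this difference, and it adds $-6(1-2\epsilon)\Sigma X^2/\epsilon$. Taking the finite part gives $c_k$.

Finally, Eq. (3.9) reads $c_x+2c_k+c_l+2c_y=0$ for the bare graph. Hence

$$
(c_k-c_l)^{\rm bare}=3(c_k-c_y)^{\rm bare}-2M^{\rm bare}=X^3\Big(-\frac1{6\epsilon}-\frac23+\frac34\zeta_3\Big)\,.
$$

Both vertices lie in each divergent subgraph, so the counterterms cancel in this difference. Its finite part gives $c_l$.
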